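# Optimal covariance steering with arbitrary state-dependent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Tsiotras proved that the continuous-time covariance steering problem has a unique optimal control when the drift is totally controllable and every multiplicative noise matrix is the identity. They left general noise matrices open. We treat that case, together with a class of control-dependent noises. Without any controllability assumption, the coupled Riccati–Lyapunov equations are solvable exactly when the target lies in the relative interior of the reachable set, and the optimal control is then unique. For state-dependent noise with constant or analytic coefficients, this covers every feasible positive definite target. For time-varying systems, we give a rank test that is necessary and sufficient for solvability for all targets on all subintervals.

## 1. The problem and previous results

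On $[0,T]$ consider

$$dx=(Ax+Bu)\,dt+dm+\sum_{i=1}^{\ell}\big(E_i\,x(t-)+F_iu\big)\,d\mu_i,\qquad x\in\mathbb R^n,\ u\in\mathbb R^p. \tag{1}$$

The noises $m$ (vector valued) and $\mu_i$ (scalar) are mutually strongly orthogonal, square-integrable càdlàg martingales, so jumps are allowed. Their predictable quadratic variations are $\int M\,dt$ and $\int\kappa_i\,dt$.

A *control* is a predictable process with $\mathbb E\int_0^T|u|^2dt<\infty$. Its cost is

$$J(u)=\mathbb E\int_0^T(x^\top Qx+u^\top Ru)\,dt,\qquad Q\succeq0,\quad R\succ0.$$

All coefficients, including $M$ and $\kappa_i$, are deterministic and continuous in $t$.

Write $\mathbb S^n$ for the symmetric matrices, with $\langle X,Y\rangle=\operatorname{tr}XY$, and $\mathbb S^n_{++}$ for the positive definite ones. Put $\Sigma^u(t)=\mathbb E\,x(t)x(t)^\top$. The initial state is fixed and has second moment $\Sigma_0\succ0$. The *steering problem* is to minimize $J(u)$ subject to $\Sigma^u(T)=\Sigma_1$.

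The model of [1] is the case $F_i=0$, $M=CDC^\top$, $\kappa_i=2\nu_i$, with zero initial and terminal means. Our optimizers are linear state feedbacks, which preserve zero mean. They therefore also solve the problem as posed in [1].

For $P\in\mathbb S^n$ define

$$\mathcal A(P)=A^\top P+PA+\sum_i\kappa_iE_i^\top PE_i,$$
$$L(P)=B^\top P+\sum_i\kappa_iF_i^\top PE_i,\qquad G(P)=\sum_i\kappa_iF_i^\top PF_i .$$

The coupled Riccati–Lyapunov equations are

$$-\dot\Pi=\mathcal A(\Pi)+Q-K^\top\hat RK,\qquad \hat R=R+G(\Pi)\succ0,\qquad K=-\hat R^{-1}L(\Pi), \tag{2}$$

$$\dot\Sigma=(A+BK)\Sigma+\Sigma(A+BK)^\top+\sum_i\kappa_i(E_i+F_iK)\Sigma(E_i+F_iK)^\top+M. \tag{3}$$

The *boundary value problem* (BVP) consists of (2) and (3) with $\Sigma(0)=\Sigma_0$ and $\Sigma(T)=\Sigma_1$.

**Previous results.**

* For additive noise, existence and uniqueness are due to Chen, Georgiou and Pavon [2] when the noise and control channels coincide, and to Liu and Tsiotras [3] when they differ. Reachability without multiplicative noise is studied in [4, 5].
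* The main theorem of [1] gives a unique solution of the BVP, and a unique optimal control, for all $\Sigma_0,\Sigma_1\succ0$. It assumes that $(A,B)$ is totally controllable, that $F_i=0$, and that **$E_i=I$**. The multiplicative noise can then be absorbed into $A$. For general $E_i$, [1] proves only that a solution of the BVP, if one exists, is optimal. To my knowledge this remains the strongest existence and uniqueness theorem for the BVP with multiplicative noise.
* Discrete-time multiplicative noise is treated by semidefinite programming in [6, 7]. Briat [8, §4] studies steering of matrix-valued systems by duality, with a positive semidefinite terminal multiplier. Our multiplier $\Pi(T)$ can be indefinite, so solutions of (2) can escape in finite time.
* For constant coefficients and Brownian noise, approximate controllability of the *state* has a subspace criterion, due to Buckdahn, Quincampoix and Tessitore [9], Goreac [10], and Lü and Wang [11].

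## 2. New results

We assume the following condition unless stated otherwise. **It holds automatically for the general model of [1].**

**(H)** Either all $F_i$ vanish, or $R,\kappa_i,F_i$ are Lipschitz and for each $\rho$ there is $c$ such that

$$\operatorname{tr}(R+G(P))^{-1}\le c\,\Big(1+\operatorname{tr}\big[L(P)^\top(R+G(P))^{-1}L(P)\big]\Big)$$

at every time, whenever $|P|\le\rho$ and $R+G(P)\succ0$.

For example, (H) permits signal-dependent actuator noise. Take Lipschitz data with $R=\operatorname{diag}(r_j)$ and $B=[b_1\cdots b_p]$. To arbitrary state-dependent noise, add separate channels $b_ju_j\,d\tilde\mu_j$ of intensity $\tilde\kappa_j$. Then $R+G(P)$ is diagonal with entries $\hat r_j=r_j+\tilde\kappa_jb_j^\top Pb_j$, and the trace on the right equals $\sum_j|Pb_j|^2/\hat r_j$. For each $j$, either $\hat r_j\ge r_j/2$ or $\tilde\kappa_j|b_j||Pb_j|\ge r_j/2$. This gives (H).

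We use the following notation.

* $\mathcal R=\{\Sigma^u(T):u\text{ a control}\}$ is the reachable set.
* $\mathcal R^\circ$ is its interior relative to its affine hull, and $W\subset\mathbb S^n$ is the linear space parallel to that hull.
* $\mathcal D$ is the set of $\Lambda\in\mathbb S^n$ for which (2) has a solution on $[0,T]$ with $\Pi(T)=\Lambda$.
* For $\Lambda\in\mathcal D$, $u_\Lambda$ is the feedback $K(t)x(t-)$, written $Kx$, and $f(\Lambda)=\Sigma^{u_\Lambda}(T)$.

Solving the BVP thus means solving $f(\Lambda)=\Sigma_1$.

**Theorem 1.** Let the $E_i$ be arbitrary. No controllability is assumed.

(a) The BVP is solvable if and only if $\Sigma_1\in\mathcal R^\circ$. The set $\mathcal R^\circ$ is convex and dense in $\mathcal R$.

(b) For $\Sigma_1\in\mathcal R^\circ$ there is exactly one optimal control, namely $u=Kx$.

(c) The map $f:\mathcal D\cap W\to\mathcal R^\circ$ is a real-analytic diffeomorphism. The fibres of $f$ on $\mathcal D$ are the cosets $\Lambda+W^\perp$.

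**Theorem 2.** Suppose all $F_i$ vanish.

(a) The set $\mathcal R^\circ$ consists exactly of the targets reachable by some feedback $u=Kx$ with deterministic $K\in L^2(0,T)$.

(b) Suppose that $A,B,E_i,\kappa_i$ are real analytic on $[0,T]$, or that $BB^\top\preceq cM$ for a constant $c>0$. Then $\mathcal R^\circ=\mathcal R\cap\mathbb S^n_{++}$. Hence every feasible positive definite target has a unique optimal control, given by the BVP.

**The rank test.** Suppose $A,B,E_i,F_i\in C^{n-1}$. Put $S_0=\{0\}$, and let $N_k(t)$ be the orthogonal projector onto $S_k(t)^\perp$. For $0\le k<n$ define

$$\begin{aligned}
Z_k&=\{(v,w)\in\mathbb R^n\times\mathbb R^p:\ N_kv=0,\ \ \kappa_iN_k(E_iv+F_iw)=0\ \text{ for all } i\},\\
S_{k+1}&=S_k+\{(A+\dot N_k)v+Bw:\ (v,w)\in Z_k\}.
\end{aligned}\tag{4}$$

A continuous matrix function has locally constant rank on a dense open set. There its kernel and range projectors are as smooth as the matrix. By induction, (4) is therefore defined on a dense open set $\mathcal T\subset(0,T)$ on which $\{i:\kappa_i>0\}$ and all dimensions are locally constant, and $N_k\in C^{n-k}$. The rank condition is

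**(RC)** $\quad S_n(t)=\mathbb R^n$ for all $t\in\mathcal T$.

**Theorem 3.** If $A,B,E_i,F_i\in C^{n-1}$, the following are equivalent.

(i) (RC) holds.

(ii) On every subinterval of $[0,T]$, the steering problem is feasible for all $\Sigma_0,\Sigma_1\succ0$.

(iii) On every subinterval and for all $\Sigma_0,\Sigma_1\succ0$, the BVP has exactly one solution and the steering problem has exactly one optimal control.

Under these conditions, suppose the initial state has any mean and a positive definite covariance. Then any terminal mean and positive definite terminal covariance are attained by a unique optimal control, which is an affine feedback.

Theorem 3 contains the main theorem of [1]. Indeed, let $E_i=I$ and $F_i=0$, so that $Z_k=S_k\times\mathbb R^p$. A differentiable section $v$ of $S_k$ satisfies $\dot N_kv=-N_k\dot v$. Hence $S_k=\operatorname{im}[B_0\cdots B_{k-1}]$, where $B_0=B$ and $B_{j+1}=AB_j-\dot B_j$. So (RC) reduces to the total controllability condition of [1, 12].

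**Theorem 4.** Let $A,B,E_i,F_i,\kappa_i$ be constant, and put $N=N_n$.

(a) Whether $\Sigma_1\succ0$ belongs to $\mathcal R^\circ$ depends only on $N\Sigma_1N$. For any fixed $T$ and $\Sigma_0$, we have $\mathcal R^\circ=\mathbb S^n_{++}$ if and only if $N=0$.

(b) Let $F_i=0$, $\kappa_i>0$ and $\ell\ge1$.

* If $\operatorname{rank}B>\frac{\ell}{\ell+1}n$, then for every $(E_i)$, (RC) holds for almost every $A$.
* If $\operatorname{rank}B\le\frac{\ell}{\ell+1}n$, then for almost every $(E_i)$, (RC) fails for every $A$.

For constant coefficients, (4) is the orthogonal-complement form of the recursion in [10, 11], and that recursion is not new. The contributions of Theorems 3 and 4 are its time-varying form and its consequences for optimal covariance steering. Section 7 shows that neither (H) nor the hypothesis of Theorem 2(b) can simply be omitted.

## 3. Standard facts

The control facts below are classical; see [13, Ch. 6] for Brownian noise. By the Doob and Gronwall inequalities, each control gives a unique, mean-square continuous state with $\mathbb E\sup|x|^2\le C(1+J(u))$. For deterministic symmetric $P\in C^1$, Itô's product rule gives, in integrated form,

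$$\frac d{dt}\mathbb E\,x^\top Px=\mathbb E\big[x^\top(\dot P+\mathcal A(P))x+2u^\top L(P)x+u^\top G(P)u\big]+\langle P,M\rangle. \tag{5}$$

Only the predictable variations of the noise enter, so jumps cause no change.

A deterministic gain $K\in L^2$ defines a control whose second moment solves (3). The last two terms of (3) are positive semidefinite. Variation of constants therefore gives

$$\Sigma(t)\succeq\lambda_{\min}(\Sigma_0)\exp\Big(-2\int_0^T|A+BK|\,ds\Big)I. \tag{6}$$

In particular, the second moment $\Sigma^{\rm fr}$ of the state with $u=0$ is uniformly positive definite.

For $\Lambda\in\mathcal D$, apply (5) with $P=\Pi$ and complete the square. For every control $u$,

$$J(u)+\langle\Lambda,\Sigma^u(T)\rangle=J(u_\Lambda)+\langle\Lambda,f(\Lambda)\rangle+\mathbb E\int_0^T(u-Kx)^\top\hat R(u-Kx)\,dt. \tag{7}$$

Hence $u_\Lambda$ is the unique optimal control for the target $f(\Lambda)$, up to $dt\otimes d\mathbb P$-null sets.

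The same computation applies to (1) with $m=0$ and $x(s)=\eta$, as long as $\Pi$ exists on $[s,T]$. It gives

$$\mathbb E\,\eta^\top\Pi(s)\eta=\min_u\mathbb E\Big[x(T)^\top\Lambda x(T)+\int_s^T(x^\top Qx+u^\top Ru)\,dt\Big], \tag{8}$$

with minimizer $Kx$. If $\Lambda\succeq0$, then (8) shows that $\Pi$ is positive semidefinite and bounded, and $\hat R\succeq R$. So $\mathcal D$ contains every $\Lambda\succeq0$.

Equation (2) is continuous in $t$ and rational in $\Pi$. Consequently $\mathcal D$ is open, and $\Pi$, $K$, $f$ and $J(u_\Lambda)$ depend analytically on $\Lambda$.

We also use [14, Theorems 6.1–6.3]. For a nonempty finite-dimensional convex set $\mathcal C$, the relative interior $\operatorname{ri}\mathcal C$ is convex, is dense in $\mathcal C$, and equals $\operatorname{ri}\overline{\mathcal C}$. Moreover,

$$X\in\operatorname{ri}\mathcal C,\quad \varepsilon>0,\quad(1+\varepsilon)Y-\varepsilon X\in\overline{\mathcal C}\quad\Longrightarrow\quad Y\in\operatorname{ri}\mathcal C. \tag{9}$$

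## 4. Proof of Theorem 1

As in [1], we combine local invertibility with properness. The explicit Riccati formula used there is unavailable for general $E_i$. We parametrize by $\Pi(T)$ instead of $\Pi(0)$ and obtain both properties from (7).

**Lemma 1.** Let $-\dot P=\mathcal A(P)$ on $[0,T]$. Then $P(T)\in W^\perp$ if and only if $L(P)\equiv0$ and $G(P)\equiv0$. Consequently $\mathcal D$ and $f$ are invariant under translation by $W^\perp$.

*Proof.* The condition $P(T)\in W^\perp$ says that $\langle P(T),\Sigma^u(T)\rangle$ does not depend on $u$. By (5), this is equivalent to

$$\mathbb E\int_0^T\big(2u^\top L(P)x+u^\top G(P)u\big)dt=0\quad\text{for all }u.$$

Sufficiency follows. For necessity, take $u=\mathbf 1_{(t,t+h]}Kx$ with $K$ constant, divide by $h$, and let $h\downarrow0$. This gives

$$\operatorname{tr}\big[(2K^\top L(P)+K^\top G(P)K)\Sigma^{\rm fr}(t)\big]=0\quad\text{for all }K.$$

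The parts linear and quadratic in $K$ vanish separately. Since $\Sigma^{\rm fr}(t)\succ0$, both $L(P)$ and $G(P)$ vanish.

Finally, adding such a $P$ to a solution of (2) gives another solution with the same gain. ∎

**Lemma 2.** For each $\rho$, the set $\{\Lambda\in\mathcal D:|\Lambda|\le\rho,\ J(u_\Lambda)\le\rho\}$ is compact.

*Proof.* Constants $C$ depend only on $\rho$ and the data. Put $\Gamma=K^\top\hat RK\succeq0$. The cost bound gives $|f(\Lambda)|\le C$. Identity (7) with $u=0$ then gives

$$\int_0^T\langle\Gamma,\Sigma^{\rm fr}\rangle\,dt=J(0)-J(u_\Lambda)+\langle\Lambda,\Sigma^{\rm fr}(T)-f(\Lambda)\rangle\le C.$$

By (6), $\int\operatorname{tr}\Gamma\le C$. Since $-\dot\Pi=\mathcal A(\Pi)+Q-\Gamma$ and $\mathcal A$ is linear, Gronwall's inequality yields $|\Pi|\le C$.

We next show that $\hat R\succeq I/C$. If all $F_i$ vanish, then $\hat R=R$ and there is nothing to prove.

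Otherwise (H) gives $\operatorname{tr}\hat R^{-1}\le C(1+\operatorname{tr}\Gamma)$. Thus $\int\operatorname{tr}\hat R^{-1}\le C$, and so $\int|K|\le C$. Now (6) gives $\Sigma\succeq I/C$, and the cost bound gives $\int|K|^2\le C$.

Since $\Gamma=-L(\Pi)^\top K$, we have $|\Gamma|\le C|K|$. Both $|\hat R^{-1}|$ and $|\frac d{dt}\hat R|$ are therefore at most $C(1+|K|)$ almost everywhere. Hence

$$\int_0^T\Big|\frac d{dt}\log\det\hat R\Big|\,dt\le C\int_0^T(1+|K|^2)\,dt\le C.$$

The integral bound on $\operatorname{tr}\hat R^{-1}$ provides one time at which $\det\hat R\ge1/C$. So $\det\hat R\ge1/C$ at all times. As $|\hat R|\le C$, it follows that $\hat R\succeq I/C$.

The graphs of all these solutions $\Pi$ thus lie in one compact subset of the domain of (2). By Arzelà–Ascoli, any sequence of them has a subsequence converging uniformly to a solution of (2). The two bounds by $\rho$ pass to the limit. ∎

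For a gain $K$, put

$$\mathcal A_K(P)=\mathcal A(P)+K^\top L(P)+L(P)^\top K+K^\top G(P)K.$$

Subject to $R+G(\Pi)\succ0$, system (2) is equivalent to

$$-\dot\Pi=\mathcal A_K(\Pi)+Q+K^\top RK,\qquad L(\Pi)+(R+G(\Pi))K=0. \tag{10}$$

**Lemma 3.** Let $\Lambda\in\mathcal D$ have gain $K$. If $-\dot\Delta=\mathcal A_K(\Delta)$ and $L(\Delta)+G(\Delta)K\equiv0$, then $\Delta(T)\in W^\perp$.

*Proof.* Let $\mathcal I$ be the set of real $s$ for which $\hat R+sG(\Delta)\succ0$ on $[0,T]$. It is an open interval containing $0$. For $s\in\mathcal I$, (10) shows that $\Pi+s\Delta$ solves (2) with the same gain, and hence the same cost.

Suppose $\mathcal I$ has a finite endpoint $s_*$. Lemma 2 gives $\Lambda+s_*\Delta(T)\in\mathcal D$. By continuous dependence, the corresponding solution is $\Pi+s_*\Delta$. Thus $s_*\in\mathcal I$, a contradiction.

So $\mathcal I=\mathbb R$, which forces $G(\Delta)\equiv0$. Then $L(\Delta)\equiv0$ and $-\dot\Delta=\mathcal A(\Delta)$, and Lemma 1 applies. ∎

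We now prove the theorem in three steps.

**Step 1: fibres.** Let $\Lambda,\tilde\Lambda\in\mathcal D$. Write (7) for the pairs $(\Lambda,u_{\tilde\Lambda})$ and $(\tilde\Lambda,u_\Lambda)$. Add the two identities and drop one nonnegative integral:

$$-\langle\tilde\Lambda-\Lambda,f(\tilde\Lambda)-f(\Lambda)\rangle\ge\int_0^T\operatorname{tr}\big[(\tilde K-K)^\top\hat R(\tilde K-K)\tilde\Sigma\big]dt. \tag{11}$$

If $f(\tilde\Lambda)=f(\Lambda)$, then (6) gives $\tilde K=K$. By (10), Lemma 3 applies to $\tilde\Pi-\Pi$, so $\tilde\Lambda-\Lambda\in W^\perp$. Together with Lemma 1, this identifies the fibres. In particular, $f$ is injective on $\mathcal D\cap W$, and $f(\mathcal D\cap W)=f(\mathcal D)$.

**Step 2: local invertibility.** Suppose $Df(\Lambda)X=0$. Let $\Delta$ and $K'$ be the derivatives of $\Pi$ and $K$ in the direction $X$. Put $\tilde\Lambda=\Lambda+sX$ in (11), divide by $s^2$, and let $s\to0$. This gives $K'=0$. Differentiating (10) then shows that $\Delta$ satisfies the hypotheses of Lemma 3, so $X\in W^\perp$.

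Since $f$ takes values in $\operatorname{aff}\mathcal R$, its derivative maps $W$ to $W$. We have just shown that this map is injective. By the analytic inverse function theorem, $f|_{\mathcal D\cap W}$ is a diffeomorphism onto a relatively open subset $\mathcal O$ of $\operatorname{aff}\mathcal R$. With $\mathcal C=\operatorname{conv}\mathcal R$, we obtain

$$f(0)\in\mathcal O\subset\mathcal R^\circ\subset\operatorname{ri}\mathcal C.$$

**Step 3: surjectivity.** Let $\Lambda_k\in\mathcal D\cap W$ satisfy $f(\Lambda_k)\to\Sigma_1\in\operatorname{ri}\mathcal C$. Choose finitely many controls $u_j$ and $\delta>0$ such that $\operatorname{conv}\{\Sigma^{u_j}(T)\}$ contains the ball of radius $2\delta$ about $\Sigma_1$ in $\operatorname{aff}\mathcal R$.

For large $k$, this hull contains $f(\Lambda_k)-\delta\Lambda_k/|\Lambda_k|$, where the last term is read as zero if $\Lambda_k=0$. Average (7) over the $u_j$ with the corresponding convex weights. The result is

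$$J(u_{\Lambda_k})+\delta|\Lambda_k|\le\max_jJ(u_j).$$

By Lemma 2, a subsequence of $\Lambda_k$ converges in $\mathcal D\cap W$. Hence $\Sigma_1\in\mathcal O$.

Thus $\mathcal O$ is nonempty, open and closed in the connected set $\operatorname{ri}\mathcal C$. Therefore

$$f(\mathcal D)=\mathcal R^\circ=\operatorname{ri}\mathcal C,\qquad\overline{\mathcal R}=\overline{\mathcal C},\qquad \mathcal R^\circ=\operatorname{ri}\overline{\mathcal R}. \tag{12}$$

This proves (a) and (c). Part (b) follows from (7). ∎

## 5. Proof of Theorem 2

Let all $F_i$ vanish. For any control, $U=\mathbb E\,xu^\top$ belongs to $L^2$, and $\Sigma^u$ solves

$$\dot\Sigma=\mathcal A^*(\Sigma)+BU^\top+UB^\top+M,\qquad\Sigma(0)=\Sigma_0. \tag{13}$$

Here $\mathcal A^*(\Sigma)=A\Sigma+\Sigma A^\top+\sum_i\kappa_iE_i\Sigma E_i^\top$. As in [2], we regard $U$ as the input of this linear system. Affine combinations of solutions are again solutions.

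**Lemma 4.** If $\Sigma$ solves (13) for some $U\in L^2$ and $\Sigma\succ0$ on $[0,T]$, then $\Sigma(T)\in\mathcal R^\circ$.

*Proof.* The gain $K=U^\top\Sigma^{-1}$ lies in $L^2$, and $\Sigma$ solves (3) for this gain. So $\Sigma(T)\in\mathcal R$.

Let $\Sigma^*$ be the trajectory for $\Lambda=0$, which ends at $f(0)\in\mathcal R^\circ$. For small $\varepsilon>0$, the path $(1+\varepsilon)\Sigma-\varepsilon\Sigma^*$ is another positive definite solution of (13). Its endpoint therefore lies in $\mathcal R$. Now apply (9) and (12). ∎

Part (a) follows from Lemma 4, (6) and Theorem 1. These also give $\mathcal R^\circ\subset\mathcal R\cap\mathbb S^n_{++}$. For the reverse inclusion in (b), let $\Sigma_1=\Sigma^u(T)\succ0$.

**Analytic coefficients.** Choose $s<T$ such that $\Sigma^u\succ0$ on $[s,T]$. Let $W_s$ be the linear space of endpoints $X(T)$ of

$$\dot X=\mathcal A^*(X)+BV^\top+VB^\top,\qquad X(s)=0,\quad V\in L^2(s,T).$$

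If $-\dot P=\mathcal A(P)$, then $\langle P(T),X(T)\rangle=2\int_s^T\operatorname{tr}(V^\top PB)\,dt$. So $P(T)\perp W_s$ implies $PB=0$ on $[s,T]$. By analyticity, $PB=0$ on $[0,T]$, and Lemma 1 gives $P(T)\in W^\perp$. Hence $W\subset W_s$.

We can therefore choose $X$ with $X(T)=\Sigma_1-\Sigma^{\rm fr}(T)$. Extend $X$ and $V$ by zero to $[0,s]$. The path

$$(1-\varepsilon)\Sigma^u+\varepsilon(\Sigma^{\rm fr}+X)$$

solves (13) and ends at $\Sigma_1$. It is positive definite on $[0,s]$ for $0<\varepsilon<1$, because $\Sigma^{\rm fr}\succ0$. It is positive definite on $[s,T]$ for small $\varepsilon$, by the choice of $s$. Lemma 4 applies.

**The case $BB^\top\preceq cM$.** As long as $\Sigma=\Sigma^u\succ0$, a Schur complement gives $U^\top\Sigma^{-1}U\preceq\mathbb E\,uu^\top$. Hence

$$\begin{aligned}\frac d{dt}\log\det\Sigma&\ge2\operatorname{tr}A+2\operatorname{tr}(B^\top\Sigma^{-1}U)+c^{-1}\operatorname{tr}(B^\top\Sigma^{-1}B)\\&\ge2\operatorname{tr}A-c\operatorname{tr}(U^\top\Sigma^{-1}U)\\&\ge 2\operatorname{tr}A-c\,\mathbb E|u|^2.\end{aligned}$$

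The last expression is integrable, so $\Sigma^u$ never becomes singular. Lemma 4 applies again. ∎

## 6. Proofs of Theorems 3 and 4

Let $P_\varepsilon$ solve (2) with $Q=0$, $R=\varepsilon I$ and terminal value $I$, and let $K_\varepsilon$ be its gain. By (8), the $P_\varepsilon$ are uniformly bounded, and they decrease pointwise to some $P\succeq0$ as $\varepsilon\downarrow0$. We study $P$ through a dissipation inequality, in the spirit of Willems [15].

**Lemma 5.** For almost every $t\in\mathcal T$, we have $P(t)S_n(t)=\{0\}$.

*Proof.* Fix $(v,w)\in\mathbb R^n\times\mathbb R^p$. Completing the square in (2) gives

$$v^\top(\dot P_\varepsilon+\mathcal A(P_\varepsilon))v+2w^\top L(P_\varepsilon)v+w^\top(\varepsilon I+G(P_\varepsilon))w\ge0.$$

Integrate and let $\varepsilon\downarrow0$. By dominated convergence, the function

$$t\mapsto v^\top P(t)v+\int_0^t\big(v^\top\mathcal A(P)v+2w^\top L(P)v+w^\top G(P)w\big)ds$$

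is nondecreasing. So $P$ has bounded variation, and it is differentiable on a subset $\mathcal T'$ of full measure in $\mathcal T$. At points of $\mathcal T'$ the integrand is continuous. Differentiating there gives, for all $(v,w)$,

$$q(v,w):=v^\top\dot Pv+2v^\top P(Av+Bw)+\sum_i\kappa_i(E_iv+F_iw)^\top P(E_iv+F_iw)\ge0.$$

We prove by induction that $P=PN_k$ on $\mathcal T'$. The case $k=0$ is trivial.

Assume the identity for some $k<n$. Since $\mathcal T'$ has no isolated points, we may differentiate along it to get $\dot P=\dot PN_k+P\dot N_k$. For $(v,w)\in Z_k$, it follows that

$$Pv=0,\qquad\kappa_iP(E_iv+F_iw)=0,\qquad\dot Pv=P\dot N_kv.$$

Hence for every $y\in\mathbb R^n$ and real $\theta$,

$$0\le q(v+\theta y,w)=2\theta\,y^\top P\big((A+\dot N_k)v+Bw\big)+O(\theta^2).$$

The coefficient of $\theta$ must vanish. So $P$ annihilates $S_{k+1}$, that is, $P=PN_{k+1}$. ∎

**Lemma 6.** Suppose $S_n(t)$ equals a fixed subspace $S$ on $\mathcal T$. Let $x$ be the state for a control $u$, and let $\psi:\mathbb R^n\to S$ be affine. Then $x(T)+\psi(x(T))$ is an $L^2$-limit of terminal states of (1).

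*Proof.* By Lemma 5, there are times $s<T$ arbitrarily close to $T$ with $P(s)S=\{0\}$. Fix one, and put $\eta=\psi(x(s))$.

On $[s,T]$, let $y$ and $e$ solve (1) with $m=0$ and initial value $\eta$, under the controls $0$ and $K_\varepsilon e$ respectively. By linearity, the control $u-\mathbf 1_{(s,T]}K_\varepsilon e$ has terminal state $x(T)+y(T)-e(T)$. By (8),

$$\mathbb E|e(T)|^2\le\mathbb E\,\eta^\top P_\varepsilon(s)\eta\longrightarrow0\qquad(\varepsilon\downarrow0).$$

Now let $s\uparrow T$. We have $\mathbb E|y(T)-\eta|^2\le C(T-s)\mathbb E|\eta|^2$, and $x(s)\to x(T)$ in $L^2$. So $y(T)\to\psi(x(T))$ in $L^2$. ∎

**Lemma 7.** Let $[a,b]\subset\mathcal T$, and suppose $S_n\ne\mathbb R^n$ there. Then there are a nonzero orthogonal projector $N(t)$ and a constant $C$ such that every control satisfies

$$\langle N(b),\Sigma^u(b)\rangle\ge e^{-C(b-a)}\langle N(a),\Sigma^u(a)\rangle.$$

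For constant coefficients, one may take $[a,b]=[0,T]$ and $N=N_n$.

*Proof.* The dimensions of $S_0\subset\dots\subset S_n$ are constant on $[a,b]$ and less than $n$. So $S_{k+1}=S_k$ for some $k<n$. Put $N=N_k$, which is nonzero and $C^1$, and define

$$\zeta(v,w)^2=\sum_i\kappa_i|N(E_iv+F_iw)|^2.$$

The quadratic form $|Nv|^2+\zeta^2$ is continuous in $t$, and its kernel $Z_k$ has constant dimension. Its least positive eigenvalue is therefore bounded below on $[a,b]$.

The linear map $(v,w)\mapsto N((A+\dot N)v+Bw)$ vanishes on $Z_k$, because $S_{k+1}=S_k$. Thus, for some constant $c$,

$$|N((A+\dot N)v+Bw)|\le c\,\big(|Nv|+\zeta(v,w)\big).$$

Since $N=N^2$, we have $x^\top\dot Nx=2x^\top N\dot Nx$. Formula (5) with $P=N$ now gives

$$\begin{aligned}\frac d{dt}\mathbb E|Nx|^2&\ge\mathbb E\big[-2c|Nx|\,(|Nx|+\zeta(x,u))+\zeta(x,u)^2\big]\\&\ge-(2c+c^2)\,\mathbb E|Nx|^2.\end{aligned}$$

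Gronwall's inequality gives the bound. For constant coefficients, $S_k=S_n$ and the same argument applies on all of $[0,T]$. ∎

**Proof of Theorem 3.** Clearly (iii) implies (ii). If (RC) fails, Lemma 7 shows that on some subinterval all sufficiently small targets are infeasible. So (ii) implies (i).

Assume (i). The hypotheses pass to subintervals, so it suffices to work on $[0,T]$. Apply Lemma 6 with $S=\mathbb R^n$, $u=0$ and

$$\psi(v)=\big(\Sigma_1^{1/2}\Sigma^{\rm fr}(T)^{-1/2}-I\big)v.$$

It shows that every $\Sigma_1\succeq0$ lies in $\overline{\mathcal R}$. By (12), $\mathcal R^\circ=\mathbb S^n_{++}$, and so $W=\mathbb S^n$. Theorem 1 gives (iii).

To prescribe means, consider $\tilde x=(x,1)$. It solves a system of the form (1), with coefficients padded by zeros. Its second moment encodes the mean and covariance of $x$, and is positive definite exactly when that covariance is.

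The augmented system satisfies (H). Indeed, if $\tilde P$ has upper left block $P$, then $\tilde G(\tilde P)=G(P)$, and $\tilde L(\tilde P)$ is $L(P)$ with one column appended.

By (6) for the augmented system, the uncontrolled $x(T)$ has positive definite covariance. Its affine images thus realize every mean and covariance. By Lemma 6 for the original system, the closure of the augmented reachable set is

$$\{X\in\mathbb S^{n+1}:X\succeq0,\ X_{n+1,n+1}=1\}.$$

The relative interior of this set consists of its positive definite elements. Theorem 1 and (12) give a unique optimal control, linear in $(x,1)$. ∎

**Proof of Theorem 4.** (a) Let $\Sigma=\Sigma^u(T)\in\mathcal R^\circ$, so that $\Sigma\succ0$. Put

$$\mathcal X=\{\Sigma'\succ0:N\Sigma'N=N\Sigma N\}.$$

Choose orthonormal coordinates in which $N=\operatorname{diag}(I,0)$. For $\Sigma'\in\mathcal X$, the lower triangular Cholesky factors $Y,Y'$ of $\Sigma,\Sigma'$ satisfy $NY=NY'$. Hence $\psi=Y'Y^{-1}-I$ maps into $S_n$. The vector $x(T)+\psi x(T)$ has second moment $\Sigma'$. Lemma 6 therefore gives $\mathcal X\subset\overline{\mathcal R}$.

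For small $\varepsilon>0$, the matrix $(1+\varepsilon)\Sigma'-\varepsilon\Sigma$ also lies in $\mathcal X$. So (9) gives $\mathcal X\subset\mathcal R^\circ$, which is the first claim. If $N=0$, then $\mathcal X=\mathbb S^n_{++}$. If $N\neq0$, Lemma 7 excludes small targets.

(b) Put $r=\operatorname{rank}B$, and note that $S_1=\operatorname{im}B$.

Suppose $r\le\ell(n-r)$. For almost every $(E_i)$, the map $S_1\to(\mathbb R^n/S_1)^\ell$ given by $v\mapsto(E_iv)_i$ is injective. Recursion (4) then stops at $S_1\ne\mathbb R^n$, for every $A$.

Suppose $r>\ell(n-r)$, and fix $(E_i)$. If (RC) fails, the recursion stops at a subspace $S\supset\operatorname{im}B$ of dimension $k<n$. It satisfies $AS'\subset S$, where $S'=S\cap\bigcap_iE_i^{-1}S$. Moreover,

$$\dim S'\ge k-\ell(n-k)\ge k-\ell(n-r)>k-r.$$

For fixed $S$, this confines $A$ to a linear space of codimension greater than $(n-k)(k-r)$. The possible $S$ form a Grassmannian of dimension exactly $(n-k)(k-r)$. The semialgebraic set of such pairs $(S,A)$ therefore has dimension less than $n^2$, and so does its projection to $A$. The union over $k$ is a null set. ∎

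## 7. Examples and limits of the results

In these examples $w$ is a scalar Brownian motion and $m=0$.

**Example 1: controllability of $(A,B)$ is not enough.** Let

$$dx_1=x_2\,dt+\sigma x_2\,dw,\qquad dx_2=u\,dt,\qquad\sigma\ne0.$$

The drift is a double integrator, but $S_1=S_2=\operatorname{span}e_2$, so (RC) fails.

In (13), the input $U$ sets $\dot\Sigma_{12}$ and $\dot\Sigma_{22}$ freely. Put $\beta=\Sigma_{12}/\Sigma_{11}$ and $\gamma=\Sigma_{22}/\Sigma_{11}$. Positive definite solutions correspond to $H^1$ paths in the convex region $\gamma>\beta^2$, and along them

$$\tfrac d{dt}\log\Sigma_{11}=2\beta+\sigma^2\gamma.$$

On that region, the right side has range $(-\sigma^{-2},\infty)$. Its integral over paths with prescribed endpoints therefore has range $(-T\sigma^{-2},\infty)$. By Lemma 4 and (6),

$$\mathcal R^\circ=\{\Sigma_1\succ0:\ (\Sigma_1)_{11}>e^{-T/\sigma^2}(\Sigma_0)_{11}\}.$$

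Each of these targets has a unique optimal control. By Theorem 2(b), every other positive definite target is infeasible.

**Example 2: smoothness cannot replace analyticity in Theorem 2(b).** Let $T=3$, $Q=0$, $R=1$, $\Sigma_0=\Sigma_1=I$, and

$$dx_1=g(t)x_2\,dw,\qquad dx_2=u\,dt,$$

where $g\in C^\infty$ is nonzero exactly on $(1,2)$.

Since $\dot\Sigma_{11}=g^2\Sigma_{22}$, feasibility forces $x_2=0$ on $[1,2]$. Cauchy–Schwarz then gives $J\ge2$. Take $u$ equal to $-x_2(0)$, $0$ and $\pm x_2(0)$ on the three successive unit intervals. Both signs give feasible controls of cost $2$. The optimal control is thus not unique, and $I\in\mathcal R\setminus\mathcal R^\circ$.

**Example 3: (H) cannot be omitted.** Let $dx=u_1\,dt+u_2\,dw$, with $T=1$, $Q=0$, $R=I$, $\Sigma_0=1$ and $\Sigma_1=8$. Condition (RC) holds. For every feasible control, (5) with $P=-1/(1+t)$ gives

$$J(u)=3+\mathbb E\int_0^1\Big[\Big(u_1-\frac x{1+t}\Big)^2+\frac t{1+t}u_2^2\Big]dt.$$

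The controls $u_1=x/(1+t)$, $u_2=h^{-1/2}(1+t)\mathbf 1_{[0,h]}$ are feasible, and their cost tends to $3$ as $h\downarrow0$. Cost exactly $3$ would force $u_2=0$ and $x(1)=2x(0)$, giving terminal second moment $4$. So no optimal control exists.

For control-dependent noise, some hypothesis is therefore needed. We do not claim that (H) is necessary.
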